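\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Short proofs for critical $p$-Laplacian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a system of two $p$-Laplacian equations with critical growth and coupling potential $\gamma|u|^\alpha|v|^\beta$, $\alpha+\beta=p^\ast$, studied by Guo, Perera and Zou. They found an explicit least energy solution in $\R^N$ in two parameter ranges, by two different arguments. We treat both ranges at once. The problem reduces to two functions on $(0,1)$, and one derivative formula shows that in either range they are monotone in opposite directions. The same two functions give their existence and multiplicity theorems. We also give short proofs of their nonexistence theorem and of their existence theorem on bounded domains.
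\end{abstract}

\section{Introduction}

Least energy solutions of coupled equations with critical growth are the subject of many papers (see, e.g., \cite{AMS,BPS,CZ1,CZ2,CP,CV,MS,PPW}). This note simplifies the work of Guo, Perera and Zou \cite{GPZ} on the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta_p u-\frac{\lambda a}{p}|u|^{a-2}u|v|^b=\mu_1|u|^{p^\ast-2}u+\frac{\alpha\gamma}{p^\ast}|u|^{\alpha-2}u|v|^{\beta}&\text{in }\Omega,\\
-\Delta_p v-\frac{\lambda b}{p}|u|^a|v|^{b-2}v=\mu_2|v|^{p^\ast-2}v+\frac{\beta\gamma}{p^\ast}|u|^{\alpha}|v|^{\beta-2}v&\text{in }\Omega,\\
u,v\in D_0^{1,p}(\Omega).
\end{cases}
\end{equation}
Here $N\ge3$, $1<p<N$, $p^\ast=\frac{Np}{N-p}$, $\alpha,\beta>1$ and $\alpha+\beta=p^\ast$. We write $|\cdot|_s$ for the $L^s$ norm, and $D_0^{1,p}(\Omega)$ for the completion of $C_0^\infty(\Omega)$ under $\|u\|:=|\nabla u|_p$. There are two settings:
\begin{itemize}
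\item[$(H_1)$] $\Omega=\R^N$, $\lambda=0$ and $\mu_1,\mu_2>0$;
\item[$(H_2)$] $\Omega$ is a bounded domain, $\lambda>0$, $\mu_1=\mu_2=0$, $\gamma=1$, and $a,b>1$ with $a+b=p$.
\end{itemize}

Apart from textbook facts, we use only the sharp Sobolev inequality of Aubin \cite{Au} and Talenti \cite{Ta} (see also \cite{CNV} for the cases of equality). It says that, if $S$ is the best constant in
\begin{equation}\label{sob}
S|u|_{p^\ast}^p\le\|u\|^p,\qquad u\in D_0^{1,p}(\R^N),
\end{equation}
then equality holds exactly for the constant multiples of
\[
U_{\varepsilon,y}(x)=\Big[N\Big(\frac{N-p}{p-1}\Big)^{p-1}\Big]^{\frac{N-p}{p^2}}
\Big(\frac{\varepsilon^{\frac1{p-1}}}{\varepsilon^{\frac p{p-1}}+|x-y|^{\frac p{p-1}}}\Big)^{\frac{N-p}{p}},
\quad \varepsilon>0,\ y\in\R^N.
\]
These functions satisfy
\begin{equation}\label{bubble}
-\Delta_pU_{\varepsilon,y}=U_{\varepsilon,y}^{p^\ast-1},\qquad
\|U_{\varepsilon,y}\|^p=|U_{\varepsilon,y}|_{p^\ast}^{p^\ast}=S^{\frac Np}.
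\end{equation}

Under $(H_1)$, the energy of a pair $(u,v)$ is
\[
I(u,v)=\frac1p\big(\|u\|^p+\|v\|^p\big)-\frac1{p^\ast}\int_{\R^N}\big(\mu_1|u|^{p^\ast}+\mu_2|v|^{p^\ast}+\gamma|u|^\alpha|v|^\beta\big).
\]
Call a pair nontrivial if neither component is zero. Let $\mathcal N$ be the set of nontrivial pairs with
\begin{equation}\label{neh}
\begin{aligned}
\|u\|^p&=\mu_1|u|_{p^\ast}^{p^\ast}+\frac{\alpha\gamma}{p^\ast}\int_{\R^N}|u|^\alpha|v|^\beta,\\
\|v\|^p&=\mu_2|v|_{p^\ast}^{p^\ast}+\frac{\beta\gamma}{p^\ast}\int_{\R^N}|u|^\alpha|v|^\beta,
\end{aligned}
\end{equation}
and let $A=\inf_{\mathcal N}I$. On $\mathcal N$ we have $I(u,v)=\frac1N(\|u\|^p+\|v\|^p)$. All nontrivial solutions lie in $\mathcal N$, so one that attains $A$ has the least energy among them.

Suppose that $(k,l)$ solves the algebraic system
\begin{equation}\label{alg}
\begin{cases}
\mu_1k^{\frac{p^\ast-p}{p}}+\frac{\alpha\gamma}{p^\ast}k^{\frac{\alpha-p}{p}}l^{\frac\beta p}=1,\\
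\mu_2l^{\frac{p^\ast-p}{p}}+\frac{\beta\gamma}{p^\ast}k^{\frac\alpha p}l^{\frac{\beta-p}{p}}=1,\qquad k,l>0.
\end{cases}
\end{equation}
By \eqref{bubble}, for any $\varepsilon$ and $y$ the pair $Z_{k,l}:=(k^{1/p}U_{\varepsilon,y},\,l^{1/p}U_{\varepsilon,y})$ is then a positive solution of \eqref{sys}, and
\begin{equation}\label{energy}
Z_{k,l}\in\mathcal N,\qquad I(Z_{k,l})=\frac1N(k+l)S^{\frac Np}.
\end{equation}
When $(\alpha-p)(\beta-p)>0$, put
\[
\Gamma_1=\frac{Np^2}{(N-p)^2}\,\frac{\mu_1}{\alpha}\Big(\frac{\alpha-p}{\beta-p}\Big)^{\frac{\beta-p}{p}},\qquad
\Gamma_2=\frac{Np^2}{(N-p)^2}\,\frac{\mu_2}{\beta}\Big(\frac{\beta-p}{\alpha-p}\Big)^{\frac{\alpha-p}{p}}.
\]
We prove all five theorems of \cite{GPZ}, numbered as in its arXiv version. The central one is Theorem \ref{th2}.

\begin{theorem}\label{th1}
Assume $(H_1)$ and $\gamma<0$. Then the infimum $A$ equals $\frac1N\big(\mu_1^{-\frac{N-p}{p}}+\mu_2^{-\frac{N-p}{p}}\big)S^{\frac Np}$, and no element of $\mathcal N$ attains it.
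\end{theorem}

\begin{theorem}\label{th2}
Assume $(H_1)$ and one of the conditions
\begin{itemize}
\item[$(C_1)$] $\alpha,\beta>p$ and $0<\gamma\le\min\{\Gamma_1,\Gamma_2\}$;
\item[$(C_2)$] $\alpha,\beta<p$ and $\gamma\ge\max\{\Gamma_1,\Gamma_2\}$.
\end{itemize}
Then \eqref{alg} has exactly one solution $(k_0,l_0)$, and
\[
A=I(Z_{k_0,l_0})=\frac1N(k_0+l_0)S^{\frac Np}.
\]
\end{theorem}

\begin{theorem}\label{th3}
Assume $(H_1)$, $\alpha,\beta<p$ and $\gamma>0$. Then $A=I(Z_{k,l})$ for some solution $(k,l)$ of \eqref{alg}. In particular, $A$ is attained by a solution with positive, radial and decreasing components.
\end{theorem}

\begin{theorem}\label{th4}
Assume $(H_1)$, $\alpha,\beta<p$ and $0<\gamma<\gamma_1$, where
\[
\gamma_1:=\min\{\mu_1,\mu_2\}-\Big(\mu_1^{-\frac{N-p}{p}}+\mu_2^{-\frac{N-p}{p}}\Big)^{-\frac p{N-p}}>0.
\]
Then \eqref{alg} has a solution $(k,l)$ with $I(Z_{k,l})>A$. Thus $Z_{k,l}$ is a second positive solution of \eqref{sys}.
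\end{theorem}

In the last theorem, $\lambda_1(\Omega)=\inf\{\|u\|^p:u\in D_0^{1,p}(\Omega),\ |u|_p=1\}$.

\begin{theorem}\label{th5}
Assume $(H_2)$, $p^2\le N$ and $\lambda<p\,(a^ab^b)^{-1/p}\lambda_1(\Omega)$. Then \eqref{sys} has a nontrivial solution with $u,v\ge0$.
\end{theorem}

\begin{remark}\rm
In \cite{GPZ}, $(C_1)$ is printed with $\frac{3p^2}{(3-p)^2}$ in place of $\frac{Np^2}{(N-p)^2}$. This is a misprint. The proof there uses the latter constant, which also agrees with the fractional analogue in \cite{BPS}, and the printed statement can fail when $N\ne3$ (Remark \ref{counter}).

The other differences in wording lose nothing. The ranges $\frac N2<p<N$ and $\frac{2N}{N+2}<p<\frac N2$ listed in \cite{GPZ} follow from $\alpha,\beta>p$ and $1<\alpha,\beta<p$, respectively. There $(k_0,l_0)$ is the solution of \eqref{alg} with least $k$; we show that it is the only solution. The upper bound imposed there on $\gamma_1$ can be met by decreasing $\gamma_1$.
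\end{remark}

The proof of Theorem \ref{th2} in \cite{GPZ} uses the Sobolev and H\"older inequalities to pass to two algebraic inequalities, as Chen and Zou \cite{CZ1,CZ2} did for $p=2$ and $\alpha=\beta$. We keep this step. For $(C_1)$, \cite[Proposition 3.1]{GPZ} then compares two monotone functions, and this is the argument closest to ours. For $(C_2)$, Lemmas 3.1, 3.2 and Proposition 3.2 of \cite{GPZ} solve each equation of \eqref{alg} for one unknown, locate the inflection points of the resulting curves, identify two extremal solutions, and study the relative position of the curves. Our main observation is that all of this can be omitted: $(C_1)$ and $(C_2)$ give the two signs of the single expression \eqref{der}.

Theorem \ref{th3} is obtained in \cite{GPZ} by subcritical approximation, symmetrization, the Pohozaev identity and blow-up. It is known that the best Sobolev constant for a homogeneous nonlinearity can instead be found by a finite-dimensional maximization; see de Morais Filho and Souto \cite{MS}, Barbosa and Montenegro \cite{BM}, Peng, Peng and Wang \cite{PPW}, and Bhakta, Perera and Sk \cite[Section 2]{BPS}. Our proof of Theorem \ref{th3} is this idea in our notation. It does not by itself give Theorem \ref{th2}, since under $(C_1)$ the maximizers have a zero component. Minimizing the same function gives Theorem \ref{th4}, with an explicit $\gamma_1$. For detailed counts of solutions when $p=2$, see \cite{JLLLW}.

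Our proof of Theorem \ref{th1} is in the spirit of Clapp and Pistoia \cite{CP} and Clapp and Vicente-Ben\'{\i}tez \cite{CV}. For Theorem \ref{th5} we follow the minimization scheme of Brezis and Nirenberg \cite{BN}, including Lieb's argument presented there. The standard device of cutting a function at a fixed height lets us avoid the theorem on almost everywhere convergence of gradients \cite{BoM} used in \cite{GPZ}.

\section{Proof of Theorem \ref{th1}}

Let $c_i=\mu_i^{-(N-p)/p}$ and $(u,v)\in\mathcal N$. Since $\gamma<0$, \eqref{neh} and \eqref{sob} give
\begin{equation}\label{neg}
\|u\|^p\le\mu_1|u|_{p^\ast}^{p^\ast}\le\mu_1S^{-\frac{p^\ast}{p}}\|u\|^{p^\ast}.
\end{equation}
So $\|u\|^p\ge c_1S^{N/p}$, and likewise $\|v\|^p\ge c_2S^{N/p}$. If both bounds were equalities, then by \eqref{neg} and its analogue for $v$, both $u$ and $v$ would be extremals of \eqref{sob}, and $\int|u|^\alpha|v|^\beta=0$. But nonzero extremals vanish nowhere. Hence $I>\frac1N(c_1+c_2)S^{N/p}$ on $\mathcal N$.

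Now take $\phi\in C_0^\infty(\R^N)$ with $|\phi|_{p^\ast}=1$, and a translate $\tilde\phi$ whose support is disjoint from that of $\phi$. With $s_i=(\|\phi\|^p/\mu_i)^{1/(p^\ast-p)}$, the pair $(s_1\phi,s_2\tilde\phi)$ lies in $\mathcal N$ and has energy $\frac1N(c_1+c_2)\|\phi\|^N$. As $\|\phi\|^p$ can be arbitrarily close to $S$, the theorem follows.
\hfill$\Box$

\section{Proof of Theorem \ref{th2}}

In this section and the next, $(H_1)$ holds and $\gamma>0$. Put $\sigma=\alpha/p$, $\tau=\beta/p$ and $q=\sigma+\tau=\frac N{N-p}>1$. For $0<t<1$, define
\[
f(t)=\mu_1t^{q-1}+\frac{\gamma\sigma}{q}t^{\sigma-1}(1-t)^\tau,\qquad
g(t)=\mu_2(1-t)^{q-1}+\frac{\gamma\tau}{q}t^\sigma(1-t)^{\tau-1}.
\]
At $(k,l)=(\rho t,\rho(1-t))$, where $\rho=k+l$, the left-hand sides of \eqref{alg} are $\rho^{q-1}f(t)$ and $\rho^{q-1}g(t)$. So the solutions of \eqref{alg} correspond one-to-one to the \emph{crossing points}, that is, the points $t\in(0,1)$ with $f(t)=g(t)$, through
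\begin{equation}\label{corr}
(k,l)=f(t)^{-\frac1{q-1}}\,(t,1-t).
\end{equation}

\begin{lemma}\label{cross}
Let $t_0$ be a crossing point such that $\min\{f,g\}\le f(t_0)$ on $(0,1)$, and let $(k_0,l_0)$ be the corresponding solution of \eqref{alg}. Then $A=I(Z_{k_0,l_0})$.
\end{lemma}

\begin{proof}
Given $(u,v)\in\mathcal N$, write $\|u\|^p=kS^{N/p}$ and $\|v\|^p=lS^{N/p}$. By \eqref{sob} and H\"older's inequality,
\[
|u|_{p^\ast}^{p^\ast}\le k^qS^{\frac Np},\qquad |v|_{p^\ast}^{p^\ast}\le l^qS^{\frac Np},\qquad
\int_{\R^N}|u|^\alpha|v|^\beta\le k^\sigma l^\tau S^{\frac Np}.
\]
Inserting these in \eqref{neh} shows that both left-hand sides of \eqref{alg} are at least $1$ at $(k,l)$. Thus, with $t=k/(k+l)$,
\[
(k+l)^{1-q}\le\min\{f(t),g(t)\}\le f(t_0)=(k_0+l_0)^{1-q}.
\]
Hence $I(u,v)=\frac1N(k+l)S^{N/p}\ge\frac1N(k_0+l_0)S^{N/p}$, and \eqref{energy} finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
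Under either condition, $r:=\frac{\tau-1}{\sigma-1}$ is positive. For $x>0$ let
\[
\psi(x)=\tau x^{\tau-1}-(\sigma-1)x^\tau,\qquad\text{so that}\qquad
\psi'(x)=\tau(\sigma-1)x^{\tau-2}(r-x).
\]
We have $\psi(r)=r^{\tau-1}>0$, and the definition of $\Gamma_1$ reads $q(q-1)\mu_1=\sigma\Gamma_1\psi(r)$. Differentiating $f$ therefore gives
\begin{equation}\label{der}
f'(t)=\frac\sigma q\,t^{q-2}\Big[\Gamma_1\psi(r)-\gamma\,\psi\Big(\frac{1-t}{t}\Big)\Big].
\end{equation}
Under $(C_1)$, $\psi$ has a strict global maximum at $r$ and $\gamma\le\Gamma_1$, so $f$ is strictly increasing. Under $(C_2)$, $\psi$ has a strict global minimum at $r$ and $\gamma\ge\Gamma_1$, so $f$ is strictly decreasing. Exchanging $(\mu_1,\sigma)$ with $(\mu_2,\tau)$ turns $f(t)$ into $g(1-t)$ and $\Gamma_1$ into $\Gamma_2$. Hence in both cases $f$ and $g$ are strictly monotone in opposite directions.

The limits of $f-g$ at $0$ and $1$ are $-\mu_2$ and $\mu_1$ under $(C_1)$, and $+\infty$ and $-\infty$ under $(C_2)$. So there is exactly one crossing point $t_0$. On each side of $t_0$, one of $f$ and $g$ lies below the common value $f(t_0)=g(t_0)$. Lemma \ref{cross} now gives the theorem.
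\hfill$\Box$

\begin{remark}\label{counter}\rm
The misprint in \cite{GPZ} has to be corrected. Take $N=5$, $p=\frac{10}3$, $\alpha=\beta=\gamma=5$ and $\mu_1=\mu_2=1$. The printed form of $(C_1)$ allows $\gamma\le60$, whereas $\Gamma_1=\Gamma_2=4$. Setting $l=s^2k$ with $s>0$ and subtracting the equations of \eqref{alg} gives $(s^2-1)(s^2-\frac52s+1)=0$. So the solutions of \eqref{alg} are
\[
\tfrac1{\sqrt{21}}(1,4),\qquad\tfrac1{\sqrt{21}}(\sqrt6,\sqrt6),\qquad\tfrac1{\sqrt{21}}(4,1).
\]
Since $5>2\sqrt6$, the one with least $k$ does not give the least energy.
\end{remark}

\section{Proof of Theorems \ref{th3} and \ref{th4}}

Now $\sigma,\tau<1$. The function
\[
h(t)=\mu_1t^q+\mu_2(1-t)^q+\gamma t^\sigma(1-t)^\tau
\]
is continuous on $[0,1]$, and on $(0,1)$ it satisfies
\[
h=tf+(1-t)g,\qquad h'=q(f-g).
\]
So its interior critical points are the crossing points, and $f=g=h$ at each of them.

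\medskip
\noindent{\bf Proof of Theorem \ref{th3}.}
Since $h'(0^+)=+\infty$ and $h'(1^-)=-\infty$, the maximum of $h$ is attained at some $t_0\in(0,1)$. This is a crossing point, and $\min\{f,g\}\le h\le h(t_0)=f(t_0)$. Apply Lemma \ref{cross}.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th4}.}
With $c_i=\mu_i^{-1/(q-1)}$ as in Section 2, the assumption $\gamma<\gamma_1$ gives
\[
h\Big(\frac{c_1}{c_1+c_2}\Big)\le(c_1+c_2)^{1-q}+\gamma<\min\{\mu_1,\mu_2\}=\min\{h(0),h(1)\}.
\]
So the minimum of $h$ is also attained at a crossing point $t_1$, and $f(t_1)=\min h<\max h=f(t_0)$. By \eqref{corr} and \eqref{energy}, the solution given by $t_1$ has greater energy than the one given by $t_0$, whose energy is $A$.
\hfill$\Box$

\section{Proof of Theorem \ref{th5}}

Assume the hypotheses of Theorem \ref{th5}. For $w=(u,v)\in D_0^{1,p}(\Omega)^2$, put $\|w\|^p=\|u\|^p+\|v\|^p$ and
\[
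B(w)=\int_\Omega|u|^a|v|^b,\qquad G(w)=\int_\Omega|u|^\alpha|v|^\beta,\qquad E(w)=\|w\|^p-\lambda B(w).
\]
These functionals are $C^1$. Let
\[
\Lambda=p\,(a^ab^b)^{-\frac1p}\lambda_1(\Omega),\qquad
\Sigma=p^\ast(\alpha^\alpha\beta^\beta)^{-\frac1{p^\ast}}S.
\]
The weighted arithmetic-geometric mean inequality gives
\[
\|w\|^p\ge\Big(\frac{\|u\|^p}{\theta}\Big)^{\theta}\Big(\frac{\|v\|^p}{1-\theta}\Big)^{1-\theta},\qquad0<\theta<1.
\]
Take $\theta=a/p$ and use the definition of $\lambda_1(\Omega)$, or take $\theta=\alpha/p^\ast$ and use \eqref{sob}. With H\"older's inequality we get the known bounds (cf.\ \cite{AMS,GPZ})
\begin{equation}\label{two}
\|w\|^p\ge\Lambda B(w),\qquad\|w\|^p\ge\Sigma\,G(w)^{\frac p{p^\ast}}.
\end{equation}
Thus $E(w)\ge(1-\lambda/\Lambda)\|w\|^p$, and $m:=\inf\{E(w):G(w)=1\}$ is positive. By homogeneity, $E\ge mG^{p/p^\ast}$.

The next lemma is the usual Brezis--Nirenberg estimate. We truncate the values of the extremal instead of multiplying it by a cut-off function (cf.\ \cite{MPSY}).

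\begin{lemma}\label{gap}
We have $m<\Sigma$.
\end{lemma}

\begin{proof}
Let $U=U_{1,0}$, let $\delta_R$ be its value on $|x|=R$, and let $\phi_R=(U-\delta_R)^+$. Then $\|\phi_R\|\le\|U\|$. By convexity $\phi_R^{p^\ast}\ge U^{p^\ast}-p^\ast\delta_RU^{p^\ast-1}$, and $U^{p^\ast-1}$ is integrable because it decays like $|x|^{-N-p/(p-1)}$. So \eqref{bubble} gives
\[
\|\phi_R\|^p-S|\phi_R|_{p^\ast}^p\le C\delta_R\qquad\text{for large }R.
\]
Next, $R^p\delta_R=O\big(R^{(p^2-N)/(p-1)}\big)$ as $R\to\infty$, while $|\phi_R|_p^p$ increases to $\int_{\R^N}U^p$, which is infinite when $N=p^2$. Hence $\delta_R=o\big(R^{-p}|\phi_R|_p^p\big)$ whenever $N\ge p^2$.

We may suppose that $\Omega$ contains the closed ball of radius $d>0$ about $0$. The function $z(x)=(R/d)^{(N-p)/p}\phi_R(Rx/d)$ lies in $D_0^{1,p}(\Omega)$, with $\|z\|=\|\phi_R\|$, $|z|_{p^\ast}=|\phi_R|_{p^\ast}$ and $|z|_p=(d/R)|\phi_R|_p$. For $w=(\alpha^{1/p}z,\beta^{1/p}z)$ and large $R$, it follows that
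\[
E(w)-\Sigma\,G(w)^{\frac p{p^\ast}}=p^\ast\big(\|z\|^p-S|z|_{p^\ast}^p\big)-\lambda(\alpha^a\beta^b)^{\frac1p}|z|_p^p<0.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{th5}.}
Choose $w_n$ with nonnegative components such that $G(w_n)=1$ and $E(w_n)\to m$. This sequence is bounded. Along a subsequence, it converges to some $w\ge0$ weakly, almost everywhere, and in $L^s$ for $1\le s<p^\ast$. Hence $B(w_n)\to B(w)$, and $\kappa:=G(w)\le1$ by Fatou's lemma.

Fix $M>0$, and define $T_Mw=\min\{w,M\}$ and $Q_Mw=(w-M)^+$ componentwise. In each component the gradients of the two pieces are carried by disjoint sets, so by \eqref{two}
\begin{equation}\label{split}
\|w_n\|^p=\|T_Mw_n\|^p+\|Q_Mw_n\|^p\ge\|T_Mw_n\|^p+\Sigma\,G(Q_Mw_n)^{\frac p{p^\ast}}.
\end{equation}
For $s,t\ge0$, the mean value theorem gives
\[
0\le s^\alpha t^\beta-\big((s-M)^+\big)^\alpha\big((t-M)^+\big)^\beta\le p^\ast M(s+t)^{p^\ast-1}.
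\]
Since $w_n\to w$ in $L^{p^\ast-1}$, dominated convergence yields
\[
1-G(Q_Mw_n)=G(w_n)-G(Q_Mw_n)\longrightarrow G(w)-G(Q_Mw)\le\kappa.
\]
Also, $T_Mw_n$ is bounded and tends to $T_Mw$ in $L^p$, hence weakly in $D_0^{1,p}(\Omega)^2$. By \eqref{split} and weak lower semicontinuity,
\[
m\ge\|T_Mw\|^p-\lambda B(w)+\Sigma(1-\kappa)^{\frac p{p^\ast}}.
\]
Letting $M\to\infty$, we obtain
\[
m\ge E(w)+\Sigma(1-\kappa)^{\frac p{p^\ast}}\ge m\kappa^{\frac p{p^\ast}}+\Sigma(1-\kappa)^{\frac p{p^\ast}}\ge m\kappa+\Sigma(1-\kappa).
\]
By Lemma \ref{gap} this forces $\kappa=1$, and then $E(w)=m$.

The Lagrange multiplier rule gives $\frac1pE'(w)=\frac m{p^\ast}G'(w)$, where the multiplier is found by testing with $w$. Therefore $m^{1/(p^\ast-p)}w$ is a nonnegative solution of \eqref{sys}. It is nontrivial because $G(w)=1$.
\hfill$\Box$

\begin{thebibliography}{99}
\footnotesize

\bibitem{AMS} C. O. Alves, D. C. de Morais Filho, M. A. S. Souto, On systems of elliptic equations involving subcritical or critical Sobolev exponents, Nonlinear Anal. 42 (2000), 771--787.

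\bibitem{Au} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BM} E. R. Barbosa, M. Montenegro, Extremal maps in best constants vector theory. Part I: Duality and compactness, arXiv:1011.1037.

\bibitem{BPS} M. Bhakta, K. Perera, F. Sk, A system of equations involving the fractional $p$-Laplacian and doubly critical nonlinearities, arXiv:2211.02344.

\bibitem{BoM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CZ1} Z. Chen, W. Zou, Positive least energy solutions and phase separation for coupled Schr\"odinger equations with critical exponent, Arch. Ration. Mech. Anal. 205 (2012), 515--551.

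\bibitem{CZ2} Z. Chen, W. Zou, Positive least energy solutions and phase separation for coupled Schr\"odinger equations with critical exponent: higher dimensional case, arXiv:1209.2522.

\bibitem{CP} M. Clapp, A. Pistoia, Existence and phase separation of entire solutions to a pure critical competitive elliptic system, arXiv:1708.09701.

\bibitem{CV} M. Clapp, V. A. Vicente-Ben\'{\i}tez, Entire solutions to a quasilinear purely critical competitive system, arXiv:2502.17765.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, Adv. Math. 182 (2004), 307--332.

\bibitem{MS} D. C. de Morais Filho, M. A. S. Souto, Systems of $p$-Laplacean equations involving homogeneous nonlinearities with critical Sobolev exponent degrees, Comm. Partial Differential Equations 24 (1999), 1537--1553.

\bibitem{GPZ} Z. Guo, K. Perera, W. Zou, On critical $p$-Laplacian systems, Adv. Nonlinear Stud. 17 (2017), doi:10.1515/ans-2017-6029; arXiv:1508.06006.

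\bibitem{JLLLW} Y. Jing, H. Liu, Y. Liu, Z. Liu, J. Wei, The number of positive solutions for $n$-coupled elliptic systems, preprint (2023).

\bibitem{MPSY} S. Mosconi, K. Perera, M. Squassina, Y. Yang, The Brezis--Nirenberg problem for the fractional $p$-Laplacian, Calc. Var. Partial Differential Equations 55 (2016), Art. 105.

\bibitem{PPW} S. Peng, Y. Peng, Z.-Q. Wang, On elliptic systems with Sobolev critical growth, Calc. Var. Partial Differential Equations 55 (2016), Art. 142.

\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\end{thebibliography}

\end{document}
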